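\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithmic}
\usepackage{algorithm}
\algsetup{indent=2em}

\numberwithin{equation}{section}

\newcommand{\K}{\mathbb{K}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\dec}[1]{\langle #1\rangle}
\def\ord{\operatorname{ord}}
\def\wt{\operatorname{wt}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defin}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\begin{document}
\title[Passing through singularities]{Passing through singularities \\ of the pentagram map \\ and of cluster transformations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An orbit of the pentagram map can run into a singularity and reappear some steps later. We give a single local straightedge construction that carries every polygon through every such singularity, with a bounded amount of work per vertex and per iteration.

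The construction rests on a general theorem about birational maps that preserve log-canonical symplectic structures, which applies in particular to cluster transformations. However deep a singularity is, the first two terms of the expansion of the orbit along a generic curve suffice to continue the orbit. Terms lost to cancellation may be replaced at random.
\end{abstract}


\maketitle

\tableofcontents

\section{Introduction}
The pentagram map of R. Schwartz \cite{S1} sends a polygon in the projective plane to the polygon cut out by its shortest diagonals. It is a discrete integrable system \cite{OST,So} governed by a cluster algebra \cite{G1}. Like many such systems it exhibits \emph{singularity confinement} \cite{GRP}: an orbit can break down at some step although a later iterate is perfectly well defined. This paper is about how to get from one side of a singularity to the other.

A \emph{twisted $n$-gon} is a bi-infinite sequence $A=(A_i)$ of points in the projective plane such that any four consecutive points are in general position and one projective transformation, the monodromy, takes each $A_i$ to $A_{i+n}$. The pentagram map $T$ produces the sequence whose vertex with label $i+\frac12$ is the intersection of the lines $A_{i-1}A_{i+1}$ and $A_iA_{i+2}$. The result is degenerate when $A_{i-2},A_i,A_{i+2}$ are collinear for some $i$. The set $S$ of such $i$ is the \emph{type} of the singularity.

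Glick \cite{G2} proved confinement for generic polygons of many types. He then posed the problem of constructing the first regular iterate $T^m(A)$ with a straightedge, one iteration at a time and by local rules, as one does for $T$ itself. His algorithm attaches to $A$ the first order data of a deformation, which he calls a decoration. At certain steps the next decoration cannot be computed, and the algorithm picks one at random. He proved that it is correct for generic polygons with $|S|=1$, and checked it for the first few arithmetic progressions $S$ of difference 2. There was no general justification of the random steps, and experiments showed that the algorithm fails for $S=\{3,4,6\}$. The denominators of $T^k$ can vanish to arbitrarily high order, so one might expect deeper singularities to need data of higher order.

We show that they do not, and that the reason has little to do with polygons. Move the initial point $p$ of an orbit along a generic curve with parameter $t$. Of each coordinate of each iterate keep only the first two terms, $t^ea(1+bt)$. When a cancellation calls for a term that was not kept, invent it at random. Our general result, Theorem \ref{thmMain}, applies to any sequence of birational maps preserving log-canonical symplectic structures and to any point $p$ with nonzero coordinates. It says that this careless computation agrees with the exact one along some other curve through $p$. Therefore \emph{it finds the true order of vanishing of every coordinate of every iterate, and the true value of every coordinate that is regular at $p$.} No integrability is assumed, and the number of terms does not depend on the dimension, the number of steps, or the singularity. One term is not enough. The theorem covers all mutations of $Y$-seeds, all cluster mutations of full rank, and the pentagram map.

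We also locate the information that a singularity appears to destroy. By Theorem \ref{thmLag}, the first two terms of the image of a generic curve through $p$ under a symplectic map determine $p$. As the curve varies they sweep out a Lagrangian subvariety of the tangent bundle of the torus.

On the geometric side, Theorem \ref{thmAlg} solves the construction problem for all twisted $n$-gons with $n\geq5$, whatever their type and whether or not they are generic in that type. The algorithm constructs each vertex of each iterate that is regular at $A$ and flags each vertex that is not. In particular it recognizes the end of a singularity and returns the first regular iterate. Closed formulas or long power series can of course also be evaluated with a straightedge. The point here is that the data kept at a vertex, and the work done there, are bounded just as they are for nonsingular polygons. Our decorations differ from Glick's, and we do not decide for which types his algorithm is correct.

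Several ideas come from earlier work. The use of first order data and of random choices is Glick's. Floating point arithmetic with random filling of lost digits was studied over the $p$-adic numbers by Robbins \cite{R} and by Kedlaya and Propp \cite{KP}. The bound on the loss of precision proposed there is the largest valuation of a denominator, which grows with the depth of the singularity. Ours is an absolute constant, but is specific to generic curves in characteristic zero. The control of precision by differentials is the theme of \cite{CRV}. Rules for crossing blocks of zeros are classical for certain two-dimensional tables of determinants \cite{W,L}. The link between the pentagram map and the octahedron recurrence is due to Schwartz \cite{S2}, and formulas for the vertices of the iterates in terms of dimers are given in \cite{ATM}.

Here is the plan. Section 2 collects the formulas for the pentagram map that we need. Section 3 sets up the arithmetic of decorated numbers. Section 4 proves the two general theorems, and Section 5 applies them to cluster transformations. Section 6 determines exactly where $T^m$ is regular. Section 7 shows that suitable homogeneous coordinates of the vertices obey a cluster recurrence. Section 8 gives the construction, and Appendix A reduces its steps to joins and meets.

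Throughout, $\K$ is a field of characteristic zero, polygons are real or complex, and $n\geq5$. As in \cite{G2} we write $[a,b]_2=\{a,a+2,\ldots,b\}$. A sequence of choices is \emph{generic} if each choice avoids a proper algebraic subset, which may depend on the input and on the earlier choices.

\section{Pentagram map background}
Let $\TT_n$ be the variety of twisted $n$-gons and $\PP_n$ its quotient by projective transformations. Schwartz's coordinates $x_j=x_{j+2n}$ can be described as follows. If $A_{i-1},A_i,A_{i+1},A_{i-2}$ are placed at $[1:0:0]$, $[0:1:0]$, $[0:0:1]$, $[1:1:1]$, then
\begin{equation}\label{eqFrame}
A_{i+2}=[x_{2i}x_{2i+1}:x_{2i+1}:1].
\end{equation}
Thus $\PP_n$ is a torus of dimension $2n$ and $\TT_n\cong PGL_3\times\PP_n$. The vertices of $T^k(A)$ are labeled by $\frac k2+\Z$, and the same definitions apply to them. When $j$ is twice the label of a vertex, put
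\begin{displaymath}
w_j=1-x_jx_{j+1},\qquad y_j=-(x_jx_{j+1})^{-1},\qquad y_{j+1}=-x_{j+1}x_{j+2}.
\end{displaymath}
The only relation among $y_1,\ldots,y_{2n}$ is that their product is 1. For such $j$ we have \cite{S2}
\begin{equation}\label{eqT}
x_j\circ T=x_{j+1}\frac{w_{j+2}}{w_{j-2}},\qquad x_{j+1}\circ T=x_j\frac{w_{j-2}}{w_{j+2}}.
\end{equation}
We say that $T^m$ is \emph{regular} at $A$ if all the rational functions $x_j\circ T^m$ on $\PP_n$ are regular and nonzero at the class of $A$.

The iterates are expressed through the $F$-polynomials $F_{j,k}$, where $j+k$ is odd and $j$ is taken modulo $2n$. These are polynomials in the $y_i$ with positive coefficients, so none of them vanishes identically on $\PP_n$. The first ones are $F_{j,-1}=F_{j,0}=1$ and $F_{j,1}=1+y_j$.

\begin{thm}[\cite{G1}; see {\cite[Section 2]{G2}}]
For $k\geq0$ and $j+k$ even,
\begin{equation}\label{eqF}
F_{j,k+1}F_{j,k-1}=F_{j-3,k}F_{j+3,k}\,(1+y_j\circ T^k).
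\end{equation}
Up to factors that are Laurent monomials in the $x_i$,
\begin{equation}\label{eqTk}
x_j\circ T^k=\frac{F_{j+2,k-1}F_{j-3,k}}{F_{j-2,k-1}F_{j+1,k}},\qquad
x_{j+1}\circ T^k=\frac{F_{j-2,k-1}F_{j+3,k}}{F_{j+2,k-1}F_{j-1,k}}.
\end{equation}
\end{thm}

\begin{prop}[{\cite[Proposition 3.3]{G2}}]\label{propASM}
For $k\geq1$ and $j+k$ odd,
\begin{displaymath}
F_{j,k}=\sum_Q\wt(Q)\wt'(Q)\prod_{q_{il}=1}(1+y_{j+2i+4l-3k-3}),
\end{displaymath}
where $Q=(q_{il})$ runs over the $k\times k$ alternating sign matrices, $\wt(Q)$ is a monomial in the $y$-variables of odd index, and $\wt'(Q)$ is a monomial in those of even index.
\end{prop}

We need the weights only in two cases, where they can be read off from their definition by order ideals. For $k=2$ the two monomials $\wt(Q)$ are $1$ and $y_j$. For $k=3$ they are seven distinct monomials in $y_{j\pm1},y_{j\pm3}$.

\section{Decorated points}
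A \emph{decorated number} is a triple $(e,a,b)\in\Z\times\K^*\times\K$. A nonzero Laurent series
\begin{displaymath}
u=t^ea(1+bt+ct^2+\cdots)\in\K((t))
\end{displaymath}
has \emph{truncation} $\dec u=(e,a,b)$, and we call $u$ a \emph{lift} of this triple with \emph{third coefficient} $c$. The integer $e$ is the \emph{exponent}. The \emph{value} of $(e,a,b)$ is $a$ if $e=0$, is $0$ if $e>0$, and is undefined if $e<0$. A \emph{decorated point} is an $N$-tuple of decorated numbers.

\begin{defin}
Let $\phi$ be a birational map of $\K^N$ and let $q$ be a decorated point. Choose a lift $u\in\K((t))^N$ of $q$, with generic third coefficients and arbitrary later coefficients, and put $\tilde\phi(q)=\dec{\phi(u)}$.
\end{defin}

The result can depend on the lift. For the maps that interest us it is computed by a short list of rules. Products and quotients involve no choice:
\begin{equation}\label{eqProd}
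(e,a,b)\,(e',a',b')^{\pm1}=(e\pm e',\,a(a')^{\pm1},\,b\pm b').
\end{equation}
For $e\leq e'$ the sum $(e,a,b)+(e',a',b')$ is
\begin{equation}\label{eqSum}
\begin{cases}
(e,\ a,\ b), & e'\geq e+2,\\
(e,\ a,\ b+a'/a), & e'=e+1,\\
\bigl(e,\ a+a',\ \frac{ab+a'b'}{a+a'}\bigr), & e'=e,\ a'\neq-a,\\
(e+1,\ a(b-b'),\ *), & e'=e,\ a'=-a,\ b'\neq b,\\
(e+2,\ *,\ 0), & e'=e,\ a'=-a,\ b'=b,
\end{cases}
\end{equation}
where $*$ is a generic element of $\K$. If the lifts of the summands have third coefficients $c$ and $c'$, then $*$ equals $(c-c')/(b-b')$ in the fourth line and $a(c-c')$ in the fifth. The final 0 comes from taking the fourth coefficients to be equal.

Suppose the coordinates of $\phi$ are Laurent monomials in the variables and in some binomials $\alpha x^\mu+\beta x^{\mu'}$, and that the vectors $\mu-\mu'$ of these binomials are linearly independent. The differences $c-c'$ are then independent affine functions of the third coefficients of $u$, and likewise for the fourth coefficients. So $\tilde\phi$ can be computed from \eqref{eqProd} and \eqref{eqSum}, evaluating each binomial once.

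\begin{ex}\label{exA2}
Consider $x_{k+1}x_{k-1}=1+x_k$, which has period 5, starting from $x_1=x_2=-1$. Give $x_1,x_2$ the decorations $(0,-1,\xi)$ and $(0,-1,\eta)$. The rules produce
\begin{gather*}
x_3=(1,\eta,\sigma),\quad x_4=(0,-1,0),\quad x_5=(1,\rho/\eta,-\sigma),\\
x_6=(0,-1,\rho/\eta),\quad x_7=(0,-1,\sigma'),
\end{gather*}
with $\sigma,\rho,\sigma'$ chosen at random. Both known terms cancel in $1+x_4$, so even the leading coefficient of $x_5$ is invented. We then divide by $x_5$, and still obtain the correct value of $x_7$.
\end{ex}

An \emph{arc} through $p\in(\K^*)^N$ is a vector $\gamma=p+t\xi(t)$ with $\xi(t)\in\K[[t]]^N$. Its \emph{direction} is $\xi(0)$. For a nonzero polynomial $P$ write
\begin{displaymath}
P(p+t\xi)=t^{\ord_pP}\bigl(P^\circ(\xi)+O(t)\bigr)
\end{displaymath}
with $P^\circ$ a nonzero polynomial, and put $\ord_p(P/Q)=\ord_pP-\ord_pQ$. Given a finite list of nonzero rational functions $P/Q$, call a direction $\xi$ \emph{good} if $P^\circ(\xi)Q^\circ(\xi)\neq0$ for all of them. Call an arc good if its direction is. Good directions form a dense Zariski open set. On a good arc, each function $f$ in the list evaluates to a nonzero series with exponent $\ord_pf$.

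\section{Symplectic maps}
A skew-symmetric matrix $\Lambda=(\lambda_{ij})$ defines the \emph{log-canonical} Poisson bracket $\{x_i,x_j\}=\lambda_{ij}x_ix_j$. A birational map $\Phi=(f_1,\ldots,f_N)$ \emph{takes $\Lambda$ to $\Lambda'$} if $\{f_i,f_j\}=\lambda'_{ij}f_if_j$ for this bracket.

\begin{defin}
A sequence $\phi_1,\ldots,\phi_m$ of birational maps of $\K^N$ is \emph{symplectic} if there are invertible skew-symmetric matrices $\Lambda_0,\ldots,\Lambda_m$ such that $\phi_k$ takes $\Lambda_{k-1}$ to $\Lambda_k$. It is \emph{admissible} if, for some additional variables $z$, there is a symplectic sequence of the form $(x,z)\mapsto(\phi_k(x),\psi_k(x,z))$.
\end{defin}

Write $\Phi_k=\phi_k\circ\cdots\circ\phi_1$.

\begin{thm}\label{thmMain}
Let $\phi_1,\ldots,\phi_m$ be admissible, let $p$ be any point of $(\K^*)^N$, and let $\gamma_0$ be an arc through $p$ with generic direction. Put $q_0=\dec{\gamma_0}$ and $q_k=\tilde\phi_k(q_{k-1})$. Then every $q_k$ is defined, and the following hold.
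\begin{enumerate}
\item There is an arc $\gamma_k$ through $p$ with $q_k=\dec{\Phi_k(\gamma_k)}$.
\item If $f$ is a coordinate of $\Phi_k$, then the corresponding entry of $q_k$ has exponent $\ord_pf$. If $f$ is regular at $p$, then this entry has value $f(p)$.
\end{enumerate}
If $r\geq3$ terms of each series are kept in place of two, then the same is true for arbitrary lifts, and $\gamma_k\equiv\gamma_0\pmod{t^{r-1}}$.
\end{thm}

In other words, the errors made along the way change the curve but never the point through which it passes. The theorem follows from a statement about a single error.

\begin{lem}\label{lemKey}
Let $\Phi=(f_1,\ldots,f_N)$ be birational and take $\Lambda$ to an invertible $\Lambda'$. Define good arcs through $p$ using any finite list that contains the $f_j$, and let $\gamma$ be a good arc. There is a Zariski open set $W\subseteq\K^N$ containing $0$ with the following property. For each $c\in\K[[t]]^N$ with $c(0)\in W$, there is a good arc $\gamma'$ through $p$ such that
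\begin{displaymath}
f_j(\gamma')=(1+t^2c_j)f_j(\gamma)\quad\text{for all }j.
\end{displaymath}
If $r\geq3$ and $c\equiv0\pmod{t^{r-2}}$, then $\gamma'\equiv\gamma\pmod{t^{r-1}}$.
\end{lem}

\begin{proof}
Let $\xi_0$ be the direction of $\gamma$. For now treat $t$, $\xi=(\xi_i)$ and $c=(c_j)$ as independent variables, and substitute $x=p+t\xi$. Let $R$ be the local ring of $\K[t,\xi]$ at $(0,\xi_0)$. Since $\xi_0$ is good, the functions
\begin{displaymath}
\hat f_j(t,\xi)=t^{-\ord_pf_j}f_j(p+t\xi)
\end{displaymath}
are units of $R$. Since $\Phi$ is birational, we can define a vector $G$ of rational functions of $(t,\xi,c)$ by
\begin{displaymath}
p+tG=\Phi^{-1}\bigl((1+t^2c_1)f_1(x),\ldots,(1+t^2c_N)f_N(x)\bigr).
\end{displaymath}
It satisfies $G(t,\xi,0)=\xi$ and
\begin{equation}\label{eqG}
\hat f_j(t,G)=(1+t^2c_j)\hat f_j(t,\xi).
\end{equation}
We claim that $G$ is regular at $(0,\xi_0,0)$.

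Use $t,f_1,\ldots,f_N$ as generators of the field $\K(t,x)=\K(t,\xi)$, and let $E_j=f_j\,\partial/\partial f_j$. The hypothesis on $\Phi$ says that $\{\log f_l,\cdot\}=\sum_j\lambda'_{lj}E_j$. As $\Lambda'$ is invertible, each $E_j$ is a linear combination of the derivations $\{\log f_l,\cdot\}$ with constant coefficients. On the other hand $\partial/\partial x_i=t^{-1}\partial/\partial\xi_i$, so
\begin{displaymath}
t^2\{\log f_l,\cdot\}=\sum_{i,j}\lambda_{ij}x_ix_j\,\frac1{\hat f_l}\frac{\partial\hat f_l}{\partial\xi_i}\,\frac{\partial}{\partial\xi_j}.
\end{displaymath}
The coefficients on the right lie in $R$, whatever the order of $f_l$ at $p$ may be. Hence $D_j=t^2E_j$ maps $R$ to itself.

Now $f_j^s\,\partial^s/\partial f_j^s=E_j(E_j-1)\cdots(E_j-s+1)$. Taylor's formula in the variables $f_j$ therefore gives the expansion of $G_i$ in powers of $c$ as
\begin{displaymath}
G_i=\sum_{s_1,\ldots,s_N\geq0}\ \prod_{j=1}^N\Bigl(\frac{c_j^{s_j}}{s_j!}\,D_j(D_j-t^2)\cdots\bigl(D_j-(s_j-1)t^2\bigr)\Bigr)\,\xi_i .
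\end{displaymath}
All its coefficients lie in $R$. Let $R'$ be the local ring of $\K[t,\xi,c]$ at $(0,\xi_0,0)$. Its completion $\widehat{R'}$ contains $R[[c]]$. If $G_i=P/Q$ with $P,Q$ polynomials, we have shown that $P\in Q\widehat{R'}$. The completion of a Noetherian local ring is faithfully flat, so $P\in QR'$. This proves the claim.

Let $W$ be the set of $c_0\in\K^N$ such that $G$ is regular at $(0,\xi_0,c_0)$ and takes a good direction as its value there. This set is open and contains $0$. Write $\gamma=p+t\xi(t)$. Given $c(t)$ with $c(0)\in W$, put
\begin{displaymath}
\gamma'=p+t\,G(t,\xi(t),c(t)).
\end{displaymath}
This is a good arc through $p$. Both sides of \eqref{eqG} are regular at $(0,\xi_0,c(0))$, so we may substitute $\xi(t)$ and $c(t)$ in it, which gives the required identity. The final congruence holds because each $G_i-\xi_i$ lies in the ideal of $R'$ generated by the $c_j$.
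\end{proof}

\begin{proof}[Proof of Theorem \ref{thmMain}]
Suppose first that the sequence is symplectic. Define good arcs using the coordinates of all the $\Phi_k$, together with $P\circ\Phi_{k-1}$ and $Q\circ\Phi_{k-1}$ for each coordinate $P/Q$ of each $\phi_k$. If $\gamma$ is good, then $\phi_k$ is defined at $\Phi_{k-1}(\gamma)$ and sends it to $\Phi_k(\gamma)$. Take $\gamma_0$ to be good.

Assume that $q_{k-1}=\dec{\Phi_{k-1}(\gamma_{k-1})}$ with $\gamma_{k-1}$ good. Any lift $u$ of $q_{k-1}$ is obtained by multiplying the coordinates of $\Phi_{k-1}(\gamma_{k-1})$ by series $1+t^2c_j$. The vector $c(0)$ differs from the vector of third coefficients of $u$ by a constant. So for generic third coefficients, Lemma \ref{lemKey} gives a good arc $\gamma_k$ with $\Phi_{k-1}(\gamma_k)=u$. Then $q_k=\dec{\phi_k(u)}=\dec{\Phi_k(\gamma_k)}$. This proves (1), and (2) follows because $\gamma_k$ is a good arc through $p$. If $r\geq3$ terms are kept, then every lift has $c\equiv0\pmod{t^{r-2}}$. Thus $c(0)=0\in W$, and the last sentence of the lemma applies.

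For an admissible sequence, apply this argument to the larger system at the point $(p,1,\ldots,1)$. A dense open subset of an affine space projects onto a dense open subset of any coordinate subspace. Hence each generic choice for the $x$-coordinates can be completed to a choice allowed for the larger system. The $x$-coordinates of the resulting decorated points are the $q_k$.
\end{proof}

\begin{rem}
The map $(x,y)\mapsto(y,(1+y)/x)$ of Example \ref{exA2} preserves the bracket $\{x,y\}=xy$, and it shows that the theorem is sharp. If only one term were kept, then $1+x_4$ would get exponent 1 and $x_5$ would get a nonzero value, although $x_5=(1+x_1)/x_2$ vanishes at the initial point. With two terms the lifts cannot be arbitrary, since the lift $x_4=-1$ leads to division by zero. Finally, preserving some symplectic form is not enough. The map $(x,y)\mapsto(x,y+(x-1)^{-r})$ preserves $dx\wedge dy$, but at $p=(1,y_0)$ the first $r$ terms of the image of $p+t\xi$ do not depend on $y_0$.
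\end{rem}

We next describe the decorated points that can arise from a given $p$. Those with fixed exponents form the variety $(\K^*)^N\times\K^N$ of pairs $(a,b)$, which is the tangent bundle of the torus.

\begin{thm}\label{thmLag}
Let $\K$ be algebraically closed, and let $\Phi$ be a birational map taking $\Lambda$ to $\Lambda'$, both invertible. Put $\Omega=(\omega_{ij})=(\Lambda')^{-1}$. Define good arcs using the coordinates of $\Phi$ and the pullbacks by $\Phi$ of the denominators of $\Phi^{-1}$. Let $Z_p$ be the set of all $\dec{\Phi(\gamma)}$ with $\gamma$ a good arc through $p$.
\begin{enumerate}
\item The sets $Z_p$, for $p\in(\K^*)^N$, are pairwise disjoint.
\item The closure of $Z_p$ is irreducible of dimension $N$, and is Lagrangian for the form $\sum\omega_{ij}\,d\log a_i\wedge db_j$.
\item Its projection to the torus is isotropic for $\sum\omega_{ij}\,d\log a_i\wedge d\log a_j$. In particular the leading coefficients vary in at most $N/2$ dimensions.
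\end{enumerate}
\end{thm}

\begin{proof}
Suppose $q\in Z_p\cap Z_{p'}$. By Lemma \ref{lemKey}, a generic lift $u$ of $q$ is the image of a good arc through $p$ and also of a good arc through $p'$. The map $\Phi^{-1}$ is defined at $u$, so the two arcs are equal and $p=p'$.

The set $Z_p$ is the image of the morphism $(\xi,\eta)\mapsto\dec{\Phi(p+t\xi+t^2\eta)}$, defined for $\xi$ good and $\eta\in\K^N$. Hence its closure is irreducible. Let $J$ and $\Pi$ be the matrices $(\partial\log\hat f_i/\partial\xi_j)$ and $(\lambda_{ij}x_ix_j)$ evaluated along such an arc. Both have entries in $\K[[t]]$, and $\Pi$ is invertible over this ring. The differential of our morphism is given by
\begin{displaymath}
d\log a+t\,db\equiv J\,(d\xi+t\,d\eta)\pmod{t^2}.
\end{displaymath}
The hypothesis on $\Phi$ reads $J\Pi J^{\top}=t^2\Lambda'$. Thus $\det J$ has exponent $N$, and $t^2J^{-1}$ has entries in $\K[[t]]$. The elementary divisors $t^{s_i}$ of $J$ therefore satisfy $0\leq s_i\leq2$ and $\sum s_i=N$. It follows that the differential has rank $\sum(2-s_i)=N$.

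The same hypothesis gives $J^\top\Omega J=t^2\Pi^{-1}$. So any two vectors $(\alpha,\beta)$ and $(\alpha',\beta')$ in the image of the differential satisfy
\begin{displaymath}
(\alpha+t\beta)^\top\Omega\,(\alpha'+t\beta')\equiv0\pmod{t^2}.
\end{displaymath}
In characteristic zero, the image of the differential at a general point is the tangent space to the image. The coefficient of $t$ now proves (2), and the constant term proves (3).
\end{proof}

\section{Cluster transformations}
Let $\Lambda$ be a rational skew-symmetric matrix, possibly singular. We use two kinds of birational maps. A \emph{monomial map} $x_i\mapsto\prod_jx_j^{c_{ij}}$, with $C=(c_{ij})\in GL_N(\Z)$, takes $\Lambda$ to $C\Lambda C^\top$. A \emph{shear} for $\Lambda$ is a map
\begin{displaymath}
x_i\mapsto x_i\,g(x^\mu)^{\nu_i},
\end{displaymath}
where $g$ is a nonzero rational function of one variable, $\mu,\nu\in\Z^N$, and $\nu=\epsilon\Lambda\mu$ for some rational $\epsilon$. Since $\mu\cdot\nu=0$, a shear fixes $x^\mu$ and is birational. In logarithmic coordinates its Jacobian matrix is $I+h\nu\mu^\top$ for a scalar function $h$. This matrix has determinant 1, and
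\begin{displaymath}
(I+h\nu\mu^\top)\Lambda(I+h\mu\nu^\top)=\Lambda+h\bigl((\Lambda\mu)\nu^\top-\nu(\Lambda\mu)^\top\bigr)=\Lambda.
\end{displaymath}
So a shear takes $\Lambda$ to itself. Both kinds of maps preserve the volume form $\bigwedge d\log x_i$ up to sign.

\begin{lem}\label{lemDouble}
Start from any $\Lambda$. A sequence of maps built by composing monomial maps and shears, each shear being one for the current matrix, is admissible.
\end{lem}

\begin{proof}
We double the torus, as is customary in cluster theory. Choose a positive integer $s$ such that $s\epsilon\in\Z$ for all the shears that occur. On variables $(x,z)$ use the invertible matrix
\begin{displaymath}
\hat\Lambda=\begin{pmatrix}\Lambda&-sI\\ sI&0\end{pmatrix}.
\end{displaymath}
A shear for $\Lambda$ extends to the shear for $\hat\Lambda$ with vectors $(\mu,0)$ and $(\nu,s\epsilon\mu)$. A monomial map extends by acting on $z$ with the matrix $(C^\top)^{-1}$. This replaces the block $\Lambda$ by $C\Lambda C^\top$ and leaves the other blocks alone.
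\end{proof}

We recall the formulas for mutation at an index $k$ from \cite{FZ}. Write $[b]_+=\max(b,0)$. The exchange matrix $B=(b_{ij})$ has one row for each variable and one column for each mutable variable, and there are positive integers $d_i$ with $d_ib_{ij}=-d_jb_{ji}$ for mutable $i,j$. Mutation negates row $k$ and column $k$, and otherwise gives
\begin{equation}\label{eqB}
b'_{ij}=b_{ij}+[b_{ik}]_+[b_{kj}]_+-[-b_{ik}]_+[-b_{kj}]_+.
\end{equation}
For a $Y$-seed, $B$ is square, $y_k'=y_k^{-1}$, and $y_j'=y_jy_k^{[b_{kj}]_+}(1+y_k)^{-b_{kj}}$ for $j\neq k$. For a cluster, only $x_k$ changes, by the rule
\begin{equation}\label{eqEx}
x_kx_k'=\alpha M_++\beta M_-,\qquad M_\pm=\prod_ix_i^{[\pm b_{ik}]_+}.
\end{equation}
Usually $\alpha=\beta=1$, but we allow any $\alpha,\beta\in\K^*$ at each step.

\begin{thm}\label{thmCluster}
The following sequences are admissible, so Theorem \ref{thmMain} applies to them:
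\begin{enumerate}
\item any sequence of mutations of a $Y$-seed;
\item any sequence of mutations \eqref{eqEx}, if the columns of $B$ are linearly independent;
\item iterations of the pentagram map \eqref{eqT} on $\PP_n$.
\end{enumerate}
\end{thm}

\begin{proof}
For (1), take $\lambda_{ij}=d_ib_{ij}$. The mutation is the shear $y_j\mapsto y_j(1+y_k)^{-b_{kj}}$, for which $\mu=e_k$ and $\epsilon=1/d_k$, followed by a monomial map. The latter takes $(d_ib_{ij})$ to $(d_ib'_{ij})$. This is the decomposition of Fock and Goncharov \cite{FG}.

For (2), let $b_k$ be column $k$ of $B$. Since the columns are independent, there is a rational skew-symmetric $\Lambda$ with $\Lambda b_k=d_ke_k$ for all mutable $k$ \cite{GSV}. The mutation is the shear $x_k\mapsto x_k(\beta+\alpha x^{b_k})^{-1}$ followed by the monomial map $x_k\mapsto M_-/x_k$. The latter takes $\Lambda$ to a matrix that has the same property with respect to the mutated exchange matrix \cite[Proposition 3.4]{BZ}.

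For (3), use the bracket of \cite{OST}, whose nonzero entries are $\lambda_{j,j+2}=-\lambda_{j+2,j}=(-1)^j$. For even $l$, take the shear with $g(w)=1-w$, $\mu=e_l+e_{l+1}$ and $\epsilon=-1$. It multiplies $x_{l-1},x_{l+2}$ by $w_l$ and divides $x_{l-2},x_{l+3}$ by $w_l$, so it fixes $w_j$ for every even $j$. By \eqref{eqT}, $T$ is the composition of these $n$ shears followed by the swap of $x_j$ and $x_{j+1}$ for all even $j$. The swap takes $\Lambda$ to $-\Lambda$. Shifting indices by one also negates $\Lambda$, so the same description applies to the next iteration.

In each case Lemma \ref{lemDouble} finishes the proof.
\end{proof}

The hypothesis in (2) can always be arranged by adjoining principal coefficients with initial value 1. In all three cases the decorated maps are computed by the rules \eqref{eqProd} and \eqref{eqSum}. We record two consequences. The first says that the multiplicities of cluster variables at a point obey the tropical exchange relations up to an error of at most 2.

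\begin{cor}
If the columns of $B$ are linearly independent, then for every point $p$ of the initial torus and every exchange relation in every seed,
\begin{displaymath}
0\leq\ord_px_k+\ord_px_k'-\min(\ord_pM_+,\ord_pM_-)\leq2.
\end{displaymath}
\end{cor}

\begin{proof}
By Theorem \ref{thmMain} these orders are the exponents produced by \eqref{eqProd} and \eqref{eqSum}.
\end{proof}

\begin{cor}\label{corClass}
If $T^m$ is regular at $A$, then $m$ applications of \eqref{eqT} to generically decorated coordinates yield the $x$-coordinates of $T^m(A)$, in $O(nm)$ arithmetic operations. \qed
\end{cor}

This determines $T^m(A)$ up to projective equivalence. It remains to recognize when $T^m$ is regular and to find the polygon itself.

\section{Singularity patterns}
In this section and the next we work over $\mathbb{C}$. This does not affect whether a rational map is regular at a real point. We first show that nothing cancels in \eqref{eqTk}, despite the relations among the $y_j$. Coprimality of this kind was proposed in \cite{KMMT} as an algebraic form of confinement.

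\begin{prop}\label{propCoprime}
Let $D\subseteq\PP_n$ be an irreducible hypersurface and let $k\geq0$. At most one of the $2n$ functions $F_{j,k-1}$, $F_{j,k}$ vanishes identically on $D$.
\end{prop}

Let $X_i$ be the irreducible hypersurface $y_{2i}=-1$. For $n\geq7$ the next lemma is a case of \cite[Lemma 4.4]{G2}.

\begin{lem}\label{lemRows}
No $F_{j,2}$ or $F_{j,3}$ vanishes identically on $X_i$.
\end{lem}

\begin{proof}
Use Proposition \ref{propASM} with $k\in\{2,3\}$. At most four variables of odd index occur, and they are distinct. Since $n\geq5$, some variable of odd index does not occur, so the relation $y_1\cdots y_{2n}=1$ plays no role. The monomials $\wt(Q)$ are distinct, so different terms cannot cancel. It suffices to find one $Q$ whose term has no factor $1+y_{2i}$.

Two indices attached to positions in the same row or column of $Q$ are different, and differ by at most $8<2n$. The positions whose index is $2i$ modulo $2n$ are therefore contained in the support of a permutation matrix. Shifting the columns of that matrix cyclically gives a suitable $Q$.
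\end{proof}

\begin{proof}[Proof of Proposition \ref{propCoprime}]
Consider the array of orders of vanishing of the $F_{j,k}$ along $D$, with rows indexed by $k$. Call $k$ \emph{clean} if rows $k-1$ and $k$ are zero. Then $0$ is clean.

Suppose $k$ is clean. By \eqref{eqTk}, $T^k$ is regular at a general point of $D$. It preserves the volume form of the torus up to sign, so it is \'etale there. Hence the closure of $T^k(D)$ is an irreducible hypersurface $D'$, and pulling back by $T^k$ preserves orders of vanishing. By \eqref{eqF} and induction on $l$, row $k+l$ of the array for $D$ equals row $l$ of the array for $D'$, up to a shift of labels.

If $D'$ is none of the $X_i$, then $k+1$ is clean. If $D'=X_i$, then row $k+1$ has a single nonzero entry, and $k+3$ is clean by Lemma \ref{lemRows}. So every nonzero row has just one nonzero entry and lies between two zero rows.
\end{proof}

\begin{cor}\label{corReg}
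$T^m$ is regular at $A$ if and only if none of the $F_{j,m-1}$, $F_{j,m}$ vanishes at $A$.
\end{cor}

\begin{proof}
Sufficiency is clear from \eqref{eqTk}. If one of these functions vanishes at $A$, then it vanishes on an irreducible hypersurface $D$ through $A$, and it is the only one to do so. For suitable $j$ it occurs in the denominator and not in the numerator of the first formula of \eqref{eqTk}. Then $x_j\circ T^m$ has a pole along $D$.
\end{proof}

\section{Balanced polygons}
Fix $A\in\TT_n$ and let $\OO$ be the local ring of $\TT_n$ at $A$. It is a unique factorization domain. For $j+k$ even we will choose a vector $V_{j,k}$ of homogeneous coordinates for the vertex of the $k$th iterate with label $j/2$. Its entries are rational functions on $\TT_n$. We will also define scalars $\tau_{j,k}$ for $j+k$ odd.

Begin with $k=0$, using vectors in $\OO^3$ that are nonzero at $A$. Any four consecutive vectors satisfy a linear relation whose coefficients $\kappa_1,\ldots,\kappa_4$ are units. Call the vectors \emph{balanced} if always $\kappa_1\kappa_4=\kappa_2\kappa_3$. Given three consecutive vectors, exactly one scaling of the next vector achieves this, and likewise for the previous vector. So balanced vectors $V_{j,0}$ exist, and they can be found one at a time.

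For $i+k$ odd abbreviate
\begin{displaymath}
a=\tau_{i-1,k-1},\quad b=\tau_{i+1,k-1},\quad c=\tau_{i-2,k},\quad d=\tau_{i+2,k}.
\end{displaymath}
Define units $\tau_{j,-1}$ and $\tau_{j,0}$ by $\tau_{2,-1}=\tau_{1,0}=1$, $b/a=-\kappa_3/\kappa_4$ and $d/c=\kappa_2/\kappa_4$, where the $\kappa$'s belong to the relation among $V_{i-3,0},\ldots,V_{i+3,0}$. That relation is then the case $k=0$ of
\begin{equation}\label{eqRel}
bd\,V_{i-3,k}-ad\,V_{i-1,k}+bc\,V_{i+1,k}-ac\,V_{i+3,k}=0.
\end{equation}
Define the later rows by
\begin{gather}
V_{i,k+1}=\frac{d\,V_{i-3,k}+c\,V_{i+1,k}}{a}=\frac{d\,V_{i-1,k}+c\,V_{i+3,k}}{b},\label{eqUp}\\
\tau_{j,k+1}\tau_{j,k-1}=\tau_{j-1,k}\tau_{j+1,k}-\tau_{j-3,k}\tau_{j+3,k}.\label{eqTau}
\end{gather}
The two expressions in \eqref{eqUp} agree whenever \eqref{eqRel} holds.

\begin{prop}\label{propBal}
For all $k\geq0$ the $V_{j,k}$ represent the vertices of the $k$th iterate and satisfy \eqref{eqRel}. Moreover:
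\begin{enumerate}
\item $\tau_{j,k}/F_{j,k}$ is a unit of $\OO$.
\item $\Delta_{j,k}=\det(V_{j-2,k},V_{j,k},V_{j+2,k})$ is a unit times $\tau_{j-1,k}\tau_{j+1,k}\tau_{j,k-1}$.
\item For every linear form $\ell$ and all $k\geq1$, the functions $u_{j,k}=\ell(V_{j,k})$ satisfy
\begin{equation}\label{eqOct}
u_{i,k+1}u_{i,k-1}=u_{i-1,k}u_{i+1,k}-u_{i-3,k}u_{i+3,k}.
\end{equation}
\end{enumerate}
\end{prop}

Part (3) is an instance of the B\"acklund transformation for Hirota's equation (see for example \cite{KLWZ}). We verify it directly.

\begin{proof}
Everything holds for $k=0$. Assume the statements up to $k$, and let $j+k$ be even. Modulo $V_{j,k}$, the relations \eqref{eqRel} for $i=j\mp1$ show that $V_{j-4,k}$ and $V_{j+4,k}$ are proportional to
\begin{displaymath}
\tau_{j+1,k}V_{j-2,k}+\tau_{j-3,k}V_{j+2,k}\quad\text{and}\quad\tau_{j+3,k}V_{j-2,k}+\tau_{j-1,k}V_{j+2,k}
\end{displaymath}
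respectively. Comparing with \eqref{eqFrame} gives
\begin{displaymath}
y_j\circ T^k=-\frac{\tau_{j-1,k}\tau_{j+1,k}}{\tau_{j-3,k}\tau_{j+3,k}}.
\end{displaymath}
So the right side of \eqref{eqTau} is $-\tau_{j-3,k}\tau_{j+3,k}(1+y_j\circ T^k)$. Dividing by \eqref{eqF} proves (1) for $k+1$. In particular $\tau_{j,k+1}$ is not identically zero.

The vector \eqref{eqUp} is nonzero and lies on the two relevant diagonals, so it represents the correct vertex. Taking $i=j\mp1$ in \eqref{eqUp} gives
\begin{equation}\label{eqPair}
\begin{aligned}
\tau_{j,k-1}V_{j-1,k+1}&=\tau_{j+1,k}V_{j-2,k}+\tau_{j-3,k}V_{j+2,k},\\
\tau_{j,k-1}V_{j+1,k+1}&=\tau_{j+3,k}V_{j-2,k}+\tau_{j-1,k}V_{j+2,k}.
\end{aligned}
\end{equation}
The determinant of this system is given by \eqref{eqTau}. Inverting it, we get
\begin{equation}\label{eqInv}
\begin{aligned}
\tau_{j,k+1}V_{j-2,k}&=\tau_{j-1,k}V_{j-1,k+1}-\tau_{j-3,k}V_{j+1,k+1},\\
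\tau_{j,k+1}V_{j+2,k}&=\tau_{j+1,k}V_{j+1,k+1}-\tau_{j+3,k}V_{j-1,k+1}.
\end{aligned}
\end{equation}
Now let $i+k$ be even, let $a,b,c,d$ refer to the pair $(i,k+1)$, and write $W_s=V_{i+s,k+1}$. Putting $j=i\pm2$ in \eqref{eqInv} yields
\begin{displaymath}
d\,V_{i,k}=b\,W_1-a\,W_3,\qquad c\,V_{i,k}=a\,W_{-1}-b\,W_{-3}.
\end{displaymath}
Eliminating $V_{i,k}$ proves \eqref{eqRel} for $k+1$. With $v_s=\ell(W_s)$, the second of these equations together with \eqref{eqUp} and \eqref{eqRel} gives
\begin{align*}
ac\,u_{i,k+2}u_{i,k}&=(dv_{-3}+cv_1)(av_{-1}-bv_{-3})\\
&=ac\,v_{-1}v_1-v_{-3}(bd\,v_{-3}-ad\,v_{-1}+bc\,v_1)\\
&=ac\,(v_{-1}v_1-v_{-3}v_3).
\end{align*}
This is (3) for $k+1$.

Finally, \eqref{eqPair} implies
\begin{displaymath}
V_{j-1,k+1}\wedge V_{j+1,k+1}=\frac{\tau_{j,k+1}}{\tau_{j,k-1}}\,V_{j-2,k}\wedge V_{j+2,k}.
\end{displaymath}
Wedge this with the first line of \eqref{eqInv}, taken with $j+2$ in place of $j$. The result is
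\begin{displaymath}
\Delta_{j+1,k+1}=\frac{\tau_{j,k+1}\tau_{j+2,k+1}}{\tau_{j,k-1}\tau_{j-1,k}}\,\Delta_{j,k},
\end{displaymath}
which proves (2) for $k+1$.
\end{proof}

The substitution $U_{r,s,k}=u_{r+3s,k}$ turns \eqref{eqOct} into the octahedron recurrence
\begin{displaymath}
U_{r,s,k+1}U_{r,s,k-1}=U_{r-1,s,k}U_{r+1,s,k}-U_{r,s-1,k}U_{r,s+1,k}.
\end{displaymath}
By a theorem of Robbins and Rumsey \cite{RR}, its terms are Laurent polynomials in two initial layers. Hence the rational functions $L_{j,k}$ that express $u_{j,k}$ through rows $0$ and $1$ by means of \eqref{eqOct} are Laurent polynomials.

Call a vertex of the $k$th iterate \emph{regular at $A$} if the corresponding rational map from $\TT_n$ to the projective plane is regular at $A$. Its value is then the limit of that vertex along every curve of polygons tending to $A$.

\begin{prop}\label{propVert}
The entries of $V_{j,k}$ lie in $\OO$. The corresponding vertex is regular at $A$ if and only if $V_{j,k}(A)\neq0$. The map $T^m$ is regular at $A$ if and only if the vectors $V_{j,m}(A)$ are nonzero and represent a twisted polygon, which is then $T^m(A)$.
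\end{prop}

\begin{proof}
The vectors in rows $0$ and $1$ lie in $\OO^3$ and are nonzero at $A$. Let $\ell$ be a linear form that is nonzero at $A$ on the finitely many of them needed for $V_{j,k}$. None of the functions $u_{i,l}$ is identically zero, because $T$ commutes with projective transformations. So $u_{j,k}$ is obtained by substituting units of $\OO$ in $L_{j,k}$. Using three independent forms shows that $V_{j,k}\in\OO^3$.

Suppose a prime of $\OO$ divides all three entries of $V_{j,k}$. It then divides $\Delta_{j-2,k}$ and $\Delta_{j+2,k}$. By Proposition \ref{propBal} it divides one of $F_{j-3,k},F_{j-2,k-1},F_{j-1,k}$ and one of $F_{j+1,k},F_{j+2,k-1},F_{j+3,k}$. The hypersurface it defines in $PGL_3\times\PP_n$ therefore has the form $PGL_3\times D$. The six first indices are distinct modulo $2n$, so this contradicts Proposition \ref{propCoprime}. Thus the entries have no common factor. As $\OO$ is a unique factorization domain, they define a map regular at $A$ exactly when they do not all vanish there.

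If $T^m$ is regular at $A$, then Corollary \ref{corReg} shows that all $\tau_{j,m-1}$ and $\tau_{j,m}$ are units. So are the determinants $\Delta_{j,m}$ and the coefficients in \eqref{eqRel}. Hence any four consecutive $V_{j,m}(A)$ are in general position. The converse holds because the $x$-coordinates are regular and nonzero on twisted polygons.
\end{proof}

For example, suppose that $A_1,A_3,A_5,A_7$ are collinear. Then $\tau_{6,1}$ and $\tau_{10,1}$ vanish at $A$, and \eqref{eqUp} gives $V_{8,2}(A)=0$. This is the vertex of $T^2(A)$ with label 4, which was found in \cite[Section 5.2]{G2} to depend on the approximating curve.

\section{The main algorithm}
Algorithm \ref{algMain} runs the recurrence \eqref{eqOct} on each of the three homogeneous coordinates of the vertices, using decorated numbers. A \emph{decorated vertex} $\mathcal{V}_{j,k}$ is a triple of decorated numbers. Operations on decorated vertices are performed coordinate by coordinate, according to \eqref{eqProd} and \eqref{eqSum}.

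\begin{algorithm}
\caption{\texttt{main}($A$, $m$)}
\begin{algorithmic}
\STATE $J:=2n+4+6m$
\STATE choose a random projective frame
\STATE compute balanced vectors $V_{j,0}(A)$ for $j\in[0,J]_2$
\STATE compute $V_{j,1}(A)$ for $j\in[3,J-3]_2$ by \eqref{eqUp}
\STATE form $\mathcal{V}_{j,0}$ and $\mathcal{V}_{j,1}$ by replacing each coordinate $a$ with $(0,a,*)$
\FOR{$k:=1$ \TO $m-1$}
\FORALL{$j\in[3k+3,J-3k-3]_2$}
\STATE $\mathcal{V}_{j,k+1}:=(\mathcal{V}_{j-1,k}\mathcal{V}_{j+1,k}-\mathcal{V}_{j-3,k}\mathcal{V}_{j+3,k})/\mathcal{V}_{j,k-1}$
\ENDFOR
\ENDFOR
\RETURN the values of the $\mathcal{V}_{j,k}$
\end{algorithmic}
\label{algMain}
\end{algorithm}

\begin{thm}\label{thmAlg}
Let $A$ be any twisted $n$-gon with $n\geq5$, and let $m\geq1$. For generic random choices, Algorithm \ref{algMain} has the following properties.
\begin{enumerate}
\item The value of $\mathcal{V}_{j,k}$ is defined. It is nonzero exactly when the corresponding vertex of the $k$th iterate is regular at $A$, and in that case it represents this vertex.
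\item For each $k\leq m$, the output decides whether $T^k$ is regular at $A$, and gives $T^k(A)$ if it is.
\item Each decorated vertex after the first two rows is obtained from five neighbors by a bounded number of straightedge steps. The bound is independent of $A$, $n$ and $m$, and the total number of steps is $O(m(n+m))$.
\end{enumerate}
\end{thm}

\begin{proof}
We first realize the loop, for one coordinate, as a sequence of mutations. Take variables $u_j$ for $3\leq j\leq J-3$, where $u_j$ starts as $u_{j,0}$ or $u_{j,1}$ according to parity. Let those with $6\leq j\leq J-6$ be mutable. Following \cite{G1}, put
\begin{displaymath}
b_{j\pm1,j}=(-1)^j,\qquad b_{j\pm3,j}=-(-1)^j,
\end{displaymath}
and let all other entries be zero. The first nonzero entry of column $j$ is in row $j-3$, so the columns are independent. In round $k$, for $2\leq k\leq m$, mutate at every $j\in[3k,J-3k]_2$.

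We claim that at the start of round $k$ each column to be mutated is $(-1)^k$ times its initial value. This is clear for $k=2$. If it holds for some round, then the mutations of that round do not affect one another's columns. Assume the claim up to $k$, and let $j$ be mutated in round $k+1$. At the start of round $k$, column $j$ is also $(-1)^k$ times its initial value, either because $k=2$ or because $j$ was mutated in round $k-1$. During round $k$ it is affected only by the mutations at $l=j\pm1,j\pm3$, all four of which take place. They negate the entries $b_{lj}$. In an entry $b_{ij}$ with $i\equiv j\pmod 2$, the contributions to \eqref{eqB} from $l$ and from $l'=i+j-l$ cancel, since $b_{il'}=-b_{lj}$ and $b_{l'j}=-b_{il}$. So column $j$ is negated, which proves the claim.

With $\{\alpha,\beta\}=\{1,-1\}$ in the appropriate order, the exchange relations \eqref{eqEx} are now exactly \eqref{eqOct}. For a generic frame, all coordinates in rows $0$ and $1$ are nonzero, so they form a point $p$ of the torus. The Laurent polynomial $L_{j,k}$ is regular at $p$. By Theorems \ref{thmMain} and \ref{thmCluster}, the decorated number computed at $(j,k)$ has value $L_{j,k}(p)$. By the proof of Proposition \ref{propVert}, this is the corresponding coordinate of $V_{j,k}(A)$.

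Parts (1) and (2) now follow from Proposition \ref{propVert}. Indeed, every row contains at least $n+3$ consecutive vertices. These suffice to test general position, and the other vertices are their images under the monodromy of $A$. Each new balanced vector, and each pass through the inner loop, takes a bounded number of arithmetic operations and tests for equality. Part (3) therefore follows from Appendix A.
\end{proof}

\begin{rem}
The length of the singularity need not be known in advance. Running the algorithm for $1,2,4,8,\ldots$ iterations finds the first regular iterate $T^m(A)$, whenever there is one, in $O(m(n+m))$ steps altogether. Part (1) applies even if the singularity is never confined.
\end{rem}

\appendix
\section{Arithmetic with a straightedge}
We use the primitives of \cite{G2}: joining two points, intersecting two lines, testing whether two objects coincide, and choosing a random point. The following constructions are those of von Staudt.

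A projective frame provides affine coordinates and a line at infinity. A parallel to a given line is drawn by joining a point to the intersection of that line with the line at infinity. Represent a number $a$ by the point $(a,0)$. Horizontal and vertical lines, together with the line through $(0,0)$ and $(1,1)$, convert a point $(a,b)$ into the two numbers $a,b$ and back.

To add, draw the parallel through $(a,1)$ to the line joining $(0,1)$ and $(b,0)$. It meets the axis at $(a+b,0)$. To multiply, intersect the line joining $(0,0)$ and $(1,b)$ with the vertical line through $(a,0)$, obtaining $(a,ab)$. Reading these figures backwards gives subtraction and division. A random point yields a random number.

A decorated number $(e,a,b)$ is stored as two points of the axis and an integer label $e$. The labels are only added, subtracted and compared. They serve to select the line of \eqref{eqSum} that applies and to read off values.

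\end{document}
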